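# Commutants beyond a fixed carrier: split morphisms and the existence of commutant bifold algebras

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

### Known results

Let $\mathcal J$ be a system of arities in a symmetric monoidal closed category $\mathcal V$ with pullbacks, and let $\mathcal C$ be a $\mathcal J$-admissible $\mathcal V$-category. These are the standing assumptions of Lucyshyn-Wright [L1], whose terminology we use. An *algebra* $(T,A)$ consists of a $\mathcal J$-theory $T$ and a $T$-algebra $A$ in $\mathcal C$. Its *commutant* $(T^\perp_A,A)$ has as operations the homomorphisms $A^J\to A^K$. The algebra is *saturated* if $T\to T_A^{\perp\perp}$ is invertible.

The main theorem of [L1] (Theorem 8.1) gives the *face adjunctions*: the left face functor on bifold algebras has a fully faithful left adjoint, the right face functor has a fully faithful right adjoint, and both adjoints are given by commutants. The composite adjunction is idempotent. Its fixed points are the saturated algebras, which correspond to commutant bifold algebras [L1, 8.4, 10.1, 10.10]. This theorem has two limitations.

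First, it applies only to *strong* morphisms, which are invertible on carriers. General theories of commutation are developed in [GL, GGV], and the sequel [L2] identifies commutant bifold algebras with stable algebraic dual adjunctions. I know of no extension of the face adjunctions to non-invertible carrier maps.

Second, it does not say which theories occur at fixed points. Say that $T$ **is a commutant** if it has a saturated algebra in $\mathcal V$. Equivalently, $T$ is the left theory of a commutant bifold algebra in $\mathcal V$.

- Every ring is a commutant, and every generating module is saturated (Morita [M]).
- For *finite* arities, every clone without virtual constants is a commutant (Trnková and Sichler [TS]).
- For infinitary arities there are results for particular theories. Lucyshyn-Wright and McLaren [LM] treat vector spaces and free actions of groups and of free monoids. Sup-lattices, abelian groups and compact abelian groups are treated in [L1, §16].

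### New results

In §3 we define *split morphisms* of algebras and of bifold algebras. They include all strong morphisms and all retractions of algebras. In $\mathrm{Set}$, every map between nonempty sets is the carrier map of some split morphism. We mark the resulting categories by "sp".

**Theorem A.** *Under the assumptions of [L1]:*

1. *The left face functor $L:\mathrm{BAlg}^{sp}\to\mathrm{Alg}^{sp}$ has a fully faithful left adjoint $(T,A)\mapsto(T,T_A^\perp,A)$. The right face functor $R:\mathrm{BAlg}^{sp}\to(\mathrm{Alg}^{sp})^{op}$ has a fully faithful right adjoint.*
2. *The composite adjunction is idempotent, and*
$$\mathrm{ComBAlg}^{sp}\simeq\mathrm{SatAlg}^{sp}\simeq(\mathrm{SatAlg}^{sp})^{op}.$$
3. *On strong morphisms these adjunctions restrict to those of [L1].*

Proposition 3.2 gives a sense in which this is optimal. When $\mathcal V$ has a zero object, no further homomorphisms can be admitted compatibly with products.

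We next show that an algebra can be saturated by enlarging its carrier while keeping its theory. A *point* of an object is a map into it from the terminal object. Write $FJ$ for the free algebra on $J$. If $0$ and $I+I$ are arities, call $T$ **sound** when
$$T(0,I)\to T(I,I)\rightrightarrows T(I+I,I)$$
is an equalizer. Over $\mathrm{Set}$ this says that every unary term satisfying $t(x)=t(y)$ comes from a unique constant. It holds whenever $T$ has a constant.

**Theorem B.** *Let $\mathcal V$ be complete and $\mathcal J$ small. Suppose that either*

- *every arity has a point, or*
- *$0$ and $I+I$ are arities, $I$ and all non-initial arities have points, and $T$ is sound.*

*Then every $T$-algebra in $\mathcal V$ with a point is a direct factor of a saturated $T$-algebra. In particular, $T$ is a commutant.*

This is an enriched form of Morita's argument. The difficult case is $\mathcal V=\mathcal J=\mathcal C=\mathrm{Set}$, where theories are arbitrary monads and there is a proper class of arities. The next two theorems concern this case.

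A monad **has least supports** if each of its terms has a least set of variables on which it depends (see §5). All finitary monads have least supports. So do the countable powerset monad, the countable distribution monad and the state monads.

**Theorem C (ZFC).** *Let $T$ be a sound $\lambda$-accessible monad with least supports, and let $B$ be a nonempty $T$-algebra. If $\kappa=\kappa^\lambda\ge\lambda+|T\lambda|+|B|$, then $B\times F\kappa$ is saturated with respect to all arities.*

*An accessible monad with least supports is a commutant if and only if it is sound or is the monad with $T\emptyset=\emptyset$ and $TX=1$ for $X\neq\emptyset$.*

By [L2], it follows that every sound finitary variety, such as groups, rings or lattices, has a dual adjunction with a category monadic over $\mathrm{Set}$ in which all free algebras on both sides are reflexive.

Without least supports the answer depends on set theory. Consider the following statements.

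- **(S)** Every sound accessible monad is a commutant.
- **(R)** If $T$ is accessible, then so is $T_A^{\perp\perp}$ for every $A$. That is, the reflection of [L1] onto saturated algebras restricts to accessible monads.
- **(SC)** For every cardinal $\delta$ there is an infinite $\mu$ such that, for every set $X$, the set $[X]^{\le\mu}$ carries a $\delta$-complete fine ultrafilter.
- **(∗)** Above every cardinal there are measurable cardinals $\kappa_0<\kappa_1<\cdots$, with supremum $\theta$, such that $2^\theta=\theta^+$ and $\square_\theta$ holds.

Here *fine* means containing $\{y:x\in y\}$ for every $x\in X$. Statement (SC) says that there is a $\delta$-strongly compact cardinal for every $\delta$ [BM]. It follows from a proper class of strongly compact cardinals.

**Theorem D.**

1. *(SC) implies (R), and (R) implies (S).*
2. *(R) implies that there is a proper class of measurable cardinals. Under the singular cardinals hypothesis, (R) is equivalent to (SC).*
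3. *$V=L$ implies (S).*
4. *Under (∗), the monad of $\sigma$-complete Boolean algebras is not a commutant, so (S) fails.*

GCH and $\square_\theta$ for all $\theta$ hold in fine-structural extender models without subcompact cardinals [SZ]. Thus (∗) holds in the canonical inner model with a proper class of measurable cardinals. Relative to the consistency of such a class, **(S) is independent of ZFC**, and the least-support hypothesis cannot be dropped from Theorem C.

## 2. Conventions

We write $A^J$ for cotensors and $\tau:\mathcal J^{op}\to T$ for the structure functor of a theory. Every algebra is isomorphic to a normal one on the same carrier [L1, §2.2], so we use normal algebras. Thus $t\in T(J,K)$ acts as $t_A:A^J\to A^K$, and $\tau(u)$ acts as $A^u$.

In §§3–4, variables in hom-objects denote generalized elements. Each occurs once on each side of an equation, so the equations are commutative diagrams in $\mathcal V$.

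An element $h$ of $\mathcal C(A,B)$ is a homomorphism exactly when $h^Kt_A=t_Bh^J$ for all $J,K$ and $t\in T(J,K)$. A cotensor $A^P$ is a $T$-algebra on which $t$ acts as $(t_A)^P$, using the isomorphisms $(A^P)^J\cong(A^J)^P$.

A $U$-structure on $A$ commutes with a $T$-structure if each $v_A$, for $v\in U(J,K)$, is a $T$-homomorphism. This relation is symmetric [L1, 8.10]. By [L1, 11.19], bifold algebras may be identified with commuting pairs of structures, compatibly with faces. We write them as $(T,U,A)$.

## 3. The adjunctions for split morphisms

The model for this section is the classical formula $\mathrm{End}(eA)=e\,\mathrm{End}(A)\,e$ for a direct summand of a module. It suggests using non-unital maps of theories.

A **semimorphism** $M:T\to T'$ is a family of maps $T(J,K)\to T'(J,K)$ such that
$$M(st)=M(s)M(t),\qquad M(\tau(u))=\tau(u)\,e^J,$$
where $e=M(1_I)$ and $\tau(u):J\to K$. In particular $M(1_J)=e^J$. Morphisms of theories are the semimorphisms with $e=1$.

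Semimorphisms compose. Indeed, for $d:I\to I$ in $T$ and $u\in\mathcal V(I,J)$,
$$\tau(u)M(d^J)=M(\tau(u)d^J)=M(d\,\tau(u))=M(d)\,e\,\tau(u)=\tau(u)M(d)^J .$$
The universal property of the cotensor $J=[J,I]$ gives $M(d^J)=M(d)^J$. Applying this to a second semimorphism $M'$, with $e'=M'(1_I)$, we get
$$M'M(\tau(u))=\tau(u)\,e'^J M'(e)^J=\tau(u)M'(e)^J.$$

**Definition 3.1.** A **split morphism** $(M,f,g):(T,A)\to(T',B)$ consists of a semimorphism $M:T\to T'$ and maps $f:A\to B$ and $g:B\to A$ in $\mathcal C$ such that
$$f^Kt_A=M(t)_Bf^J,\qquad t_Ag^J=g^KM(t)_B\qquad(t\in T(J,K)),\tag{1}$$
$$fg=M(1_I)_B.\tag{2}$$
A split morphism of bifold algebras $(T,U,A)\to(T',U',B)$ is a quadruple $(M,N,f,g)$ whose two faces
$$(M,f,g):(T,A)\to(T',B),\qquad (N,g,f):(U',B)\to(U,A)$$
are split morphisms.

Taking $t=1_I$ in (1) gives $fgf=f$ and $gfg=g$. Composition is given by $(M'M,f'f,gg')$. It clearly satisfies (1). If $C$ is its codomain, then
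$$f'fgg'=f'e_Bg'=M'(e)_Cf'g'=(M'(e)e')_C=M'(e)_C,$$
which is (2). This defines the categories and face functors in Theorem A.

Strong morphisms are the triples $(M,f,f^{-1})$ with $M$ unital. Every invertible split morphism is strong, because a bijective semimorphism preserves identities.

**Proof of Theorem A.** Let $(T',U',B)$ be a bifold algebra, and let $(M,f,g):(T,A)\to(T',B)$ be split. We show that there is a unique semimorphism $N:U'\to T_A^\perp$ for which $(N,g,f)$ is split.

*Uniqueness.* Conditions (2) and (1) for $(N,g,f)$ force
$$N(v)_A=N(v)_A\,g^Jf^J=g^Kv_Bf^J\qquad(v\in U'(J,K)).\tag{3}$$
This determines $N$, since $T_A^\perp$ acts faithfully on $A$.

*Existence.* Cotensoring (1) shows that $f^J$ carries the action of $t$ on $A^J$ to the action of $M(t)$ on $B^J$. The map $v_B$ commutes with $M(t)$. The map $g^K$ carries the action of $M(t)$ back to that of $t$. Hence the right side of (3) is a $T$-homomorphism, and (3) defines maps $N:U'(J,K)\to T_A^\perp(J,K)$.

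By (2), $fg$ is a $T'$-operation, so $v_B(fg)^J=(fg)^Kv_B$. Therefore
$$N(v)_A\,g^J=(gfg)^Kv_B=g^Kv_B,\qquad f^KN(v)_A=v_B(fgf)^J=v_Bf^J .$$
These are the equations (1) for $(N,g,f)$, and (2) is the equation $N(1_I)_A=gf$. For $w\in U'(P,J)$, the first equation gives
$$N(v)_AN(w)_A=g^Kv_Bw_Bf^P=N(vw)_A.$$
Finally, $N(\tau(u))_A=g^KB^uf^J=A^u(gf)^J$. So $N$ is a semimorphism.

Thus $L$ has the stated left adjoint. Its unit is the identity, so it is fully faithful. Exchanging the two faces, with $(M,N,f,g)\mapsto(N,M,g,f)$, is an anti-automorphism of $\mathrm{BAlg}^{sp}$ that exchanges $L$ and $R$. This proves part 1.

If $(M,f,g)$ is strong, then $N(1_I)=gf=1$, so its lift is strong. This proves part 3.

The unit and counit of the composite adjunction therefore have the same components as in [L1], and the adjunction is idempotent by [L1, 10.1]. Invertible split morphisms are strong, so the fixed objects are still the saturated algebras. For the same reason, the essential image of the left adjoint still consists of the right-commutant bifold algebras. Such a bifold algebra is commutant exactly when its left face is saturated [L1, 10.8]. Part 2 follows. ∎

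For optimality, consider an *ordinary morphism* $(M,f):(T,A)\to(T',B)$. This consists of a morphism of theories $M$ and a homomorphism $f:A\to M^*B$. Any morphism $(T,T_A^\perp,A)\to(T',T'^{\perp}_B,B)$ over it, contravariant in the right theory, must lift commutant operations along $f$. For unary operations this requires:

**(Lift)** For each endomorphism $v$ of $B$ there is an endomorphism $u$ of $A$ with $fu=vf$.

**Proposition 3.2.** *Suppose that $\mathcal C$ has finite products and that some homomorphism $z:M^*B\to A$ exists, as it always does when $\mathcal V$ has a zero object. Then $(M,f\times 1_E)$ satisfies (Lift) for every $T'$-algebra $E$ if and only if $(M,f)$ underlies a split morphism.*

*Proof.* If $(M,f,g)$ is split, then so is $(M,f\times1,g\times1)$, and (3) provides the lifts.

Conversely, take $E=B$ and let $u$ lift the symmetry of $B\times B$. The homomorphism $g=\pi_1u\langle z,1\rangle$ satisfies
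$$fg=\pi_1(f\times1)u\langle z,1\rangle=\pi_2(f\times1)\langle z,1\rangle=1.$$
So $(M,f,g)$ is split. ∎

## 4. Small systems of arities

Here $\mathcal C=\mathcal V$ is complete. Let $FJ=T(J,-)$, with generators $\gamma:J\to T(J,I)$. By the Yoneda lemma, elements $a\in A^J$ correspond to homomorphisms $\hat a:FJ\to A$, where $\hat a(t)=t_A(a)$ and $\hat a\gamma=a$. Write
$$j_J:T(J,I)\to T_A^{\perp\perp}(J,I)$$
for the map $t\mapsto t_A$. The algebra $A$ is saturated if and only if every $j_J$ is invertible [L1, §2.2].

**Lemma 4.1.** *If $FJ$ is a retract of $A$, then $j_J$ is invertible.*

*Proof.* Let $i:FJ\to A$ and $r:A\to FJ$ be homomorphisms with $ri=1$. Put $\rho(\varphi)=r(\varphi(i\gamma))$. Then $\rho(t_A)=t_{FJ}(\gamma)=t$.

For $a\in A^J$, the endomorphism $\hat ar$ belongs to the commutant, so it commutes with every $\varphi\in T_A^{\perp\perp}(J,I)$. Hence
$$\varphi(a)=\varphi(\hat a r\,i\gamma)=\hat ar(\varphi(i\gamma))=\rho(\varphi)_A(a).$$
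So $\rho$ is inverse to $j_J$. ∎

**Lemma 4.2.** *If $T$ is sound, $A$ has a point, and $j_I$ and $j_{I+I}$ are invertible, then $j_0$ is invertible.*

*Proof.* The map $m:T_A^{\perp\perp}(0,I)\to T_A^{\perp\perp}(I,I)$ is monic, because it is a restriction of the split monomorphism $[1,A]\to[A,A]$. It equalizes the two maps to $T_A^{\perp\perp}(I+I,I)$. By soundness and the hypotheses, $mj_0$ is an equalizer of this pair. So $m$ and $mj_0$ are monomorphisms that factor through each other, and $j_0$ is invertible. ∎

**Proof of Theorem B.** Let $B$ have a point, and put $A=B\times\prod_JFJ$, where $J$ runs over the arities with a point. Every factor has a point, and so receives a homomorphism from every $FJ$. Hence each factor $FJ$ is a retract of $A$. Lemmas 4.1 and 4.2 show that $A$ is saturated. For the last assertion, take $B$ terminal. ∎

## 5. All arities over sets

From now on $\mathcal V=\mathcal J=\mathcal C=\mathrm{Set}$, and we write $TX=T(X,1)$. For an infinite regular cardinal $\lambda$, the monad $T$ is *$\lambda$-accessible* if every $t\in TX$ comes from $TZ$ for some $Z\subseteq X$ with $|Z|<\lambda$.

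An operation $\varphi:A^X\to A$ lies in $T_A^{\perp\perp}X$ if and only if
$$\varphi\big(x\mapsto h(a(x,-))\big)=h\big(y\mapsto\varphi(a(-,y))\big)\tag{4}$$
for every homomorphism $h:A^Y\to A$ and every $a:X\times Y\to A$.

Fix $\varphi$. Call $Z\subseteq X$ **positive** if there are $a,b\in A^X$ that agree outside $Z$ and satisfy $\varphi(a)\ne\varphi(b)$. We call such $a,b$ *witnesses*. Otherwise call $Z$ **null**. Null sets are closed under subsets and finite unions. A **support** of $\varphi$ is the complement of a null set.

A support of $t\in TX$ is a set that supports $t_A$ for every algebra $A$. The monad *has least supports* if every $t$ has a least support. The statement that $Z$ supports $t$ is an equation between the two images of $t$ in $T(X+_ZX)$. So $t$ and $t_A$ have the same supports when $A$ is faithful.

For $q:X\to Q$, put $\varphi_q(c)=\varphi(cq)$. If $\varphi$ lies in the double commutant, then so does $\varphi_q$. If $q$ retracts $X$ onto a support $Z$, then
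$$\varphi(a)=\varphi_q(a|_Z).\tag{5}$$
Consequently, $T_A^{\perp\perp}$ is accessible if and only if there is a cardinal $\mu$ such that each of its operations has a support of size at most $\mu$.

In the next three lemmas, $T$ is $\lambda$-accessible and $\varphi\in T_A^{\perp\perp}X$.

**Lemma 5.1.** *Let $T$ be sound, and let $F\kappa$ be a retract of $A$, where $\kappa\ge\lambda$. Then $A$ is faithful. If $\varphi$ has a support of size at most $\kappa$, then $\varphi$ is a term operation.*

*Proof.* Every nonempty set of size at most $\kappa$ is a retract of $\kappa$. By Lemmas 4.1 and 4.2, $j_Z$ is bijective whenever $|Z|\le\kappa$. Any two terms come from a common $TZ$ with $|Z|<\lambda$, which gives faithfulness. The last claim follows from (5), after enlarging the support to be nonempty if $X\ne\emptyset$. ∎

**Lemma 5.2.** *Let $\delta>\lambda+|A|$.*

1. *Let $W$ be a $\delta$-complete ultrafilter on $Y$, and let $(Z_y)_{y\in Y}$ be positive sets. Then $\{y:x\in Z_y\}\in W$ for some $x\in X$.*
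2. *No nonprincipal $\delta$-complete ultrafilter on $X$ consists of positive sets.*

*Proof.* (1) Every $c\in A^Y$ is constant on a member of $W$. Call that value $\lim_Wc$. Any family of fewer than $\lambda$ such functions is constant on a common member of $W$. So $\lim_W:A^Y\to A$ is a homomorphism.

Choose witnesses $a_y,b_y$ for $Z_y$. If the conclusion fails, then $\lim_Wa_y(x)=\lim_Wb_y(x)$ for every $x$. By (4), $\lim_W\varphi(a_y)=\lim_W\varphi(b_y)$. This is impossible, since $\varphi(a_y)\neq\varphi(b_y)$ for all $y$.

(2) We use the familiar argument that a nonprincipal ultrafilter does not commute with itself. Given such an ultrafilter $W$, choose $Y\in W$ of least cardinality and well-order it in type $|Y|$. Bounded subsets of $Y$ are not in $W$. So the sets $Z_y=\{x\in Y:x>y\}$ lie in $W$ and are positive, while each set $\{y:x\in Z_y\}$ is bounded. This contradicts (1). ∎

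**Lemma 5.3.** *Assume the hypotheses of Lemma 5.1, and suppose that $|A|\le\kappa=\kappa^\lambda$.*

1. *There is no family $(Z_i)_{i<\lambda}$ of positive sets in which each point lies in only finitely many $Z_i$.*
2. *If $T$ has least supports, then any union of $\kappa$ null sets is null.*

*Proof.* Given at most $\lambda$ functions on $X$, each taking at most $\kappa$ values, there is a surjection $q:X\to Q$ through which they all factor, with $|Q|\le\kappa^\lambda=\kappa$. By Lemma 5.1, $\varphi_q$ is a term operation.

(1) Given such a family, choose witnesses $a_i,b_i$ for $Z_i$. Choose $q$ so that all the $a_i$, all the $b_i$ and the characteristic functions of all the $Z_i$ factor through it. The operation $\varphi_q$ has a support $S$ with $|S|<\lambda$. Each point of $Q$ lies in only finitely many sets $q(Z_i)$, so some $q(Z_i)$ misses $S$. The functions on $Q$ induced by $a_i$ and $b_i$ then agree on $S$. Hence $\varphi(a_i)=\varphi(b_i)$, a contradiction.

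(2) Let $Z=\bigcup_{i<\kappa}Z_i$, where the $Z_i$ are null and, without loss of generality, disjoint. Let $a,b$ agree outside $Z$. Choose $q$ so that $a$ and $b$ factor through it and its fibres refine the partition of $X$ into $X\setminus Z$ and the $Z_i$.

For $s\in q(Z)$, the fibre $q^{-1}(s)$ is null, so $Q\setminus\{s\}$ supports $\varphi_q$. Since $A$ is faithful, $\varphi_q$ has a least support, and this support must miss $q(Z)$. Hence $\varphi(a)=\varphi(b)$. ∎

**Proof of Theorem C.** Put $A=B\times F\kappa$. Since $B\neq\emptyset$, the algebra $F\kappa$ is a retract of $A$. Also $|T\kappa|\le\kappa^\lambda\cdot|T\lambda|=\kappa$, so $|A|\le\kappa$. Thus Lemmas 5.1 and 5.3 apply.

Let $\varphi\in T_A^{\perp\perp}X$, and let $X_0$ be the set of $x$ for which $\{x\}$ is positive. By Lemma 5.3(1), $|X_0|<\lambda$. By Lemma 5.1, it suffices to show that $X_0$ is a support. Suppose instead that $X_1=X\setminus X_0$ is positive.

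We claim that some positive $Z\subseteq X_1$ cannot be partitioned into two positive sets. The proof is Tarski's tree argument. If the claim fails, define sets $Z_s$ for binary sequences $s$ of length at most $\lambda$, as follows. Start with $Z_\emptyset=X_1$. Partition $Z_s$ into $Z_{s0}$ and $Z_{s1}$, making both positive whenever $Z_s$ is positive. Take intersections at limits.

The $2^\lambda\le\kappa$ sets at level $\lambda$ cover $X_1$. By Lemma 5.3(2), one of them, say $Z_s$, is positive. Then the sets $Z_{s|i}\setminus Z_{s|(i+1)}$, for $i<\lambda$, are disjoint and positive. This contradicts Lemma 5.3(1) and proves the claim.

For such a $Z$, the family
$$W=\{H\subseteq X: H\cap Z\text{ is positive}\}$$
is an ultrafilter consisting of positive sets. It is $\kappa^+$-complete by Lemma 5.3(2), and it is nonprincipal because $Z\cap X_0=\emptyset$. This contradicts Lemma 5.2(2). So $A$ is saturated.

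Suitable cardinals exist, for example $\kappa=2^{\lambda+|T\lambda|+|B|}$. Taking $B=1$ shows that $T$ is a commutant.

Conversely, let $A$ be a saturated $T$-algebra and put $U=T_A^\perp$, so that $TX\cong\mathrm{Hom}_U(A^X,A)$. If $A\ne\emptyset$, then $A^2\rightrightarrows A\to1$ is a coequalizer of $U$-algebras, so $T$ is sound. On the empty set there is exactly one operation of each nonempty arity, which is a projection, and there is no constant. So the empty algebra is saturated precisely for the exceptional monad. ∎

## 6. Proof of Theorem D

### The positive results

**(SC) implies (R).** Let $T$ be $\lambda$-accessible and $A$ a $T$-algebra. Take $\delta>\lambda+|A|$, and take $\mu$ as in (SC). Suppose that some $\varphi\in T_A^{\perp\perp}X$ has no support of size at most $\mu$. Then $Z_y=X\setminus y$ is positive for every $y\in[X]^{\le\mu}$. A $\delta$-complete fine ultrafilter now contradicts Lemma 5.2(1). ∎

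**(R) implies (S).** Let $T$ be sound and $\lambda$-accessible. By (R), choose $\kappa\ge\lambda$ such that every operation in the double commutant of $F\lambda$ has a support of size at most $\kappa$. Put $A=F\kappa$, and choose a retraction $r:A\to F\lambda$ with section $i$.

Apply the commutant functor of Theorem A twice to the split morphism $(1,r,i)$. For each $\varphi\in T_A^{\perp\perp}X$, this gives an operation $\varphi_0$ in the double commutant of $F\lambda$ with $r\varphi=\varphi_0r^X$.

For any homomorphism $h:A\to F\lambda$, the endomorphism $ih$ commutes with $\varphi$. Hence
$$h\varphi=r\,ih\,\varphi=r\varphi\,(ih)^X=\varphi_0h^X.$$
These homomorphisms separate the points of $A$. Indeed, any two points come from $FS$ for some $S\subseteq\kappa$ of size $\lambda$, and some map $\kappa\to\lambda$ is bijective on $S$. So every support of $\varphi_0$ supports $\varphi$. By Lemma 5.1, $A$ is saturated. This proves part 1. ∎

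**$V=L$ implies (S).** We use Donder's theorem [D]: if $V=L$, every uniform ultrafilter on an infinite set $Y$ is regular. That is, it contains $|Y|$ sets such that each point lies in only finitely many of them.

Let $T$ be sound and $\lambda$-accessible, and take $A=F\kappa$ with $\kappa=2^{\lambda+|T\lambda|}$. Suppose that $\varphi\in T_A^{\perp\perp}X$ has no support of size less than $\lambda$. Then some ultrafilter $W$ on $X$ contains all supports and all complements of sets of size less than $\lambda$. Every member of $W$ is positive.

The restriction of $W$ to a member of least cardinality is uniform, and that cardinality is at least $\lambda$. Regularity contradicts Lemma 5.3(1). So $A$ is saturated by Lemma 5.1. This proves part 3. ∎

### Operations with no small support

For an uncountable regular cardinal $\delta$, consider Boolean algebras with joins of fewer than $\delta$ elements, and homomorphisms preserving those joins. We call them *$\delta$-complete*. They are the algebras of a $\delta$-accessible monad, which is sound because it has constants.

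**Lemma 6.1.** *Let $A$ be a nontrivial $\delta$-complete Boolean algebra. Let $\kappa_0<\kappa_1<\cdots$ be measurable cardinals above $\delta+|A|$, with supremum $\theta$, and suppose that $2^\theta=\theta^+$. Then at least one of the following holds.*

*(a) The double commutant of $A$ contains an operation with no support of size less than $\theta$.*

*(b) There is a proper $\delta$-complete ideal $\mathcal N$ on $\theta^+$ that contains all bounded sets and satisfies $|\mathcal P(\theta^+)/\mathcal N|\le|A|$.*

*Proof.* Let $X$ be the disjoint union of sets $X_n$ of size $\kappa_n$. Let $W_n$ be a nonprincipal $\kappa_n$-complete ultrafilter on $X_n$. Define $\varphi:A^X\to A$ by
$$\varphi(c)=\limsup_n\ \lim\nolimits_{W_n}(c|_{X_n}),\qquad\text{where }\ \limsup_nu_n=\bigwedge_k\bigvee_{n\ge k}u_n .$$
If $|Z|<\theta$, then the characteristic function $\chi_Z$ agrees with the constant function $1$ on $Z$, but $\varphi(\chi_Z)=0$ and $\varphi(1)=1$. So $\varphi$ has no support of size less than $\theta$.

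Suppose that (a) fails. Then (4) fails for some homomorphism $h:A^Y\to A$ and some $a:X\times Y\to A$. Put
$$b_n(y)=\lim\nolimits_{W_n}a(-,y),\qquad u_n=\lim\nolimits_{W_n}\big(x\mapsto h(a(x,-))\big),\qquad v_n=h(b_n).$$
Since $h$ preserves countable joins and meets, the failure of (4) says that
$$\limsup u_n\ne\limsup v_n.\tag{6}$$

The map $m:\mathcal P(Y)\to A$ given by $m(Z)=h(\chi_Z)$ is a homomorphism of $\delta$-complete Boolean algebras. Call $Z\subseteq Y$ *$n$-small* if there are fewer than $\kappa_n$ distinct functions $a(-,y)|_{X_n}$ with $y\in Z$.

For each value that $m$ takes on $n$-small sets, choose one $n$-small set with that value. Let $Z_n$ be the union of the chosen sets. Since $|A|<\kappa_n$ and $\kappa_n$ is regular, $Z_n$ is $n$-small. By construction,
$$m(Z)\le m(Z_n)\quad\text{for every $n$-small }Z.\tag{7}$$

By $\kappa_n$-completeness there is an $x\in X_n$ such that $h(a(x,-))=u_n$ and $a(x,y)=b_n(y)$ for all $y\in Z_n$. Applying $h$ to $a(x,-)\wedge\chi_{Z_n}=b_n\wedge\chi_{Z_n}$ gives
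$$u_n\wedge m(Z_n)=v_n\wedge m(Z_n).$$
Put $D_k=\bigcap_{n\ge k}Z_n$ and $E=Y\setminus\bigcup_kD_k$. Meeting with a fixed element preserves countable joins and nonempty countable meets. Hence
$$m(D_k)\wedge\limsup u_n=m(D_k)\wedge\limsup v_n\quad\text{for all }k.$$
By (6), $\bigvee_km(D_k)\ne1$. That is, $m(E)\neq0$.

Define $p:Y\to A^X$ by $p(y)=a(-,y)$. The set $A^X$ has size $2^\theta=\theta^+$, and we identify it with $\theta^+$. Let
$$\mathcal N=\{H\subseteq\theta^+: m(E\cap p^{-1}H)=0\}.$$
This is a proper $\delta$-complete ideal, and its quotient embeds in the interval $[0,m(E)]$ of $A$.

A bounded set $H$ has size at most $\theta$, so $H=\bigcup_kH_k$ with $|H_k|<\kappa_k$. The set $p^{-1}H_k$ is $n$-small for all $n\ge k$. By (7), $m(p^{-1}H_k)\le m(D_k)$, and $m(D_k)\wedge m(E)=0$. So every $H_k$ lies in $\mathcal N$, and therefore so does $H$. Thus (b) holds. ∎

**Lemma 6.2.** *If $\square_\theta$ holds, then no proper countably complete ideal $\mathcal N$ on $\theta^+$ contains all bounded sets and satisfies $|\mathcal P(\theta^+)/\mathcal N|\le\theta$.*

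*Proof.* By $\square_\theta$, there is a stationary set $S\subseteq\theta^+$ of ordinals of cofinality $\omega$ that does not reflect [J, Ch. 23]. Thus every limit ordinal $\beta<\theta^+$ has a closed unbounded subset disjoint from $S$. For each $\alpha\in S$, fix an increasing cofinal sequence $c_\alpha:\omega\to\alpha$.

We recall a standard fact: for $\gamma<\beta<\theta^+$, the sequences $c_\alpha$ with $\alpha\in S\cap(\gamma,\beta]$ have pairwise disjoint tails lying above $\gamma$. The proof is by induction on $\beta$, and the successor step is immediate. At a limit $\beta$, take a continuous increasing cofinal sequence $(\gamma_i)$ with $\gamma_0=\gamma$ and $\gamma_i\notin S$ for $i>0$. Apply the induction hypothesis on each interval $(\gamma_i,\gamma_{i+1}]$. If $\beta\in S$, also take a tail of $c_\beta$ above $\gamma$, and shorten the other tails to avoid it. This is possible because each of them meets it in a finite set.

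So there are integers $n(\alpha,\beta)$, for $\alpha\in S\cap\beta$, such that for each fixed $\beta$ the tails $\{c_\alpha(n):n\ge n(\alpha,\beta)\}$ are pairwise disjoint.

Suppose that $\mathcal N$ exists. By countable completeness, each $\alpha\in S$ has an $n_\alpha$ such that
$$Y_\alpha=\{\beta>\alpha:n(\alpha,\beta)=n_\alpha\}\notin\mathcal N .$$
By Fodor's lemma, $\alpha\mapsto c_\alpha(n_\alpha)$ is constant on a set of size $\theta^+$. That set contains distinct $\alpha,\alpha'$ with $Y_\alpha=Y_{\alpha'}$ modulo $\mathcal N$. Choose $\beta\in Y_\alpha\cap Y_{\alpha'}$. The tails of $c_\alpha$ and $c_{\alpha'}$ selected at $\beta$ have the same first element, a contradiction. ∎

**Proof of part 4.** The trivial $\sigma$-complete Boolean algebra is not faithful, so it is not saturated. Given a nontrivial one $A$, apply Lemma 6.1 with $\delta=\omega_1$ and with cardinals supplied by (∗). Lemma 6.2 excludes (b), so (a) holds. Every term operation has a countable support, so $A$ is not saturated. ∎

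**Proof of part 2.** Suppose that all measurable cardinals lie below some uncountable regular $\delta$. Then all $\delta$-complete ultrafilters are principal. So all homomorphisms $2^Y\to2$ of $\delta$-complete Boolean algebras are projections, and every operation on $2$ lies in the double commutant. The only support of the $X$-ary meet is $X$, so (R) fails. Hence (R) implies that there is a proper class of measurable cardinals.

Now assume (R) and the singular cardinals hypothesis. Suppose that (SC) fails for some $\delta$, which we may take to be uncountable and regular. For each infinite $\mu$, let $\nu(\mu)$ be the least cardinal $\nu$ such that $[\nu]^{\le\mu}$ has no $\delta$-complete fine ultrafilter.

By (R), choose a measurable $\kappa_0>\delta$ such that every operation in the double commutant of the $\delta$-complete Boolean algebra $2$ has a support of size less than $\kappa_0$. Choose measurable cardinals $\kappa_{n+1}>\kappa_n+\nu(\kappa_n)$. Their supremum $\theta$ is a strong limit of cofinality $\omega$, so $2^\theta=\theta^+$.

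For $A=2$, alternative (a) of Lemma 6.1 is excluded. Alternative (b) gives a $\delta$-complete ultrafilter $W$ on $\theta^+$ with no bounded members.

We finish with a standard covering argument. Write each $\beta<\theta^+$ as $\bigcup_nK(n,\beta)$ with $|K(n,\beta)|\le\kappa_n$. By countable completeness, each $\alpha<\theta^+$ has an $n$ such that $\{\beta:\alpha\in K(n,\beta)\}\in W$. A single $n$ works for $\theta^+$ many $\alpha$. Let $H$ be a set of $\nu(\kappa_n)$ such ordinals.

The image of $W$ under $\beta\mapsto K(n,\beta)\cap H$ is a $\delta$-complete fine ultrafilter on $[H]^{\le\kappa_n}$. This contradicts the definition of $\nu(\kappa_n)$. So (R) implies (SC), and the converse is in part 1. ∎

I do not know whether the singular cardinals hypothesis can be removed from part 2.
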